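\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\La}{\Lambda}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\begin{document}
\title[Masses and radii of static Einstein-Vlasov solutions]{Static solutions to the Einstein-Vlasov system with positive cosmological constant:\\ the exact range of masses and radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all masses and radii of spherically symmetric, static solutions to the Einstein-Vlasov system with cosmological constant $\La>0$ which are Schwarzschild-deSitter between the matter and the cosmological horizon. Existence was previously known for small $\La$. A solution with a regular center, mass $M$ and radius $R$ exists if and only if
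\[
\La R^2<1\qquad\text{and}\qquad \frac{\La R^2}{3}\le\frac MR<\frac23\,\frac{2-\La R^2}{3-\La R^2}.
\]
In particular, every mass with $0<9\La M^2<1$ occurs. We prove the corresponding criterion for matter surrounding a black hole. The upper bound holds for general matter satisfying an energy condition, and it is the sharp form of an inequality of Andr\'easson and B\"ohmer. The construction also gives shells of any mass around black holes for every $\La<0$, solutions with a Nariai exterior, and horizon-free static spacetimes on $\R\times S^3$ containing two bodies of unrelated masses.
\end{abstract}

\maketitle

\section{Introduction}

If the cosmological constant $\La$ is positive, the field around an isolated spherical body of mass $M>0$ is described by the Schwarzschild-deSitter metric. This metric has a static region precisely when $9\La M^2<1$. It is natural to ask which of these exteriors are generated by matter in equilibrium, and which radii the matter can have. We answer both questions for a collisionless gas.

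\subsection{Static solutions with Vlasov matter}
A self-gravitating collisionless gas is governed by the Einstein-Vlasov system, which is reviewed in \cite{A11}. For $\La=0$ the first spherically symmetric static solutions of finite extent are due to Rein and Rendall \cite{RR93}. Anisotropic solutions, shells, and solutions with a central black hole were obtained by Rein \cite{R94,R99}, and a general criterion for compact support by Ramming and Rein \cite{RaR}. Jabiri \cite{J} constructed shells which bifurcate from the Schwarzschild spacetime. Andr\'easson proved that the Buchdahl bound $M/R\le 4/9$ holds for a class of matter models which includes Vlasov matter \cite{A08}, and that thin Vlasov shells approach it \cite{A07}. His thin shell construction has been adapted to massless particles \cite{AFT17,A21} and to charged particles \cite{T19}. A sharp lower compactness bound for shells was recently found by Andr\'easson and Riojas \cite{AR}.

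\subsection{Static solutions with a cosmological constant}
The existence theory for $\La\ne0$ is due to Andr\'easson, Fajman and Thaller \cite{AFT}. For $\La>0$ they perturb a solution with $\La=0$, so $\La$ has to be small. With a central black hole they need $|\La|$ to be small for both signs. We are not aware of later work which removes these restrictions. The massless system with $\La\neq0$ is studied in the thesis \cite{H21} and, mainly numerically, in \cite{BMFW}.

The value of $\La>0$ can be changed by scaling, so the meaningful quantities are $\La R^2$ and $\La M^2$. The regular solutions of \cite{AFT} satisfy $\La R^2<1/6$ and $9\La M^2<8/27$, cf.~Section \ref{ssec:known}. In the opposite direction, Andr\'easson and B\"ohmer \cite{AB} proved an upper bound on $M/R$ for $0\le\La R^2\le1$. They found that thin shells do not saturate it when $0<\La R^2<1$, and left its sharpness open. We close the gap between these existence and non-existence statements from both sides. The results are the following.

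\subsubsection{A sharp Buchdahl inequality for $\La\ge0$}
Let $V_M(r)=1-2M/r-\La r^2/3$. Consider a body of total mass $M$ and radius $R$ around a black hole of mass $M_0$, where $M_0=0$ stands for a regular center. Under the energy conditions of \cite{AB} we prove that
\begin{equation}\label{intro}
3\sqrt{V_{M_0}(R)V_M(R)}>1-\La R^2 .
\end{equation}
For $M_0=0$ and $0<\La R^2<1$ this is strictly stronger than the bound in \cite{AB}. See Theorem \ref{thm:buch}.

\subsubsection{Solutions with prescribed masses and radius}
Non-negative pressures also force $\La R^3\le3M$. Our main result, Theorem \ref{thm:main}, states that there is no further obstruction. Whenever this condition and \eqref{intro} hold, there is a smooth static solution of the Einstein-Vlasov system with exactly the given $M_0$, $M$ and $R$. The existence part also holds for all $\La<0$, but in that case we do not prove that \eqref{intro} is necessary.

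\subsubsection{Solutions with a fixed polytropic ansatz for arbitrary $\La$}
If the exponents and the amplitude of the ansatz of \cite{AFT} are fixed in advance, solutions still exist for every $\La\in\R$. By varying only the cut-offs in energy and angular momentum one reaches all masses $0\le M_0<M$ with $9\La M^2<1$. See Theorem \ref{thm:poly}.

\subsubsection{Solutions on $\R\times S^3$ and solutions with a Nariai exterior}
The spatially closed solutions in \cite[Theorem 6.1]{AFT} contain two bodies of equal mass, separated by horizons and non-static regions. We show that one additional shell joins any two regular bodies into a closed spacetime which is static everywhere. The limiting mass $9\La M^2=1$ is attained by solutions with a Nariai exterior. See Theorem \ref{thm:top}.

\subsection{Outline of the paper}
In Section \ref{sec:prel} we fix the notation, recall earlier results, and write the field equations as a system without denominators. Section \ref{sec:nec} contains the necessary conditions. In Section \ref{sec:shell} we construct thin shells with estimates that involve no smallness of $\La$ and no background solution. These shells are assembled in Section \ref{sec:main}. There we integrate from the outside inwards, so that $M$ and $R$ are initial data and only $M_0$ has to be matched. Section \ref{sec:top} treats solutions whose area radius is not strictly monotone. The properties of the matter quantities are verified in the appendix.

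\section{Preliminaries}\label{sec:prel}

\subsection{Setup and notation}
The gravitational constant, the speed of light and the rest mass of the particles are set to one. For the metric
\begin{equation}\label{metric}
\dd s^2=-e^{2\mu(r)}\dd t^2+e^{2\lambda(r)}\dd r^2+r^2\dd\Omega^2
\end{equation}
the Einstein equations are
\begin{align}
e^{-2\lambda}(2r\lambda'-1)+1-\La r^2&=8\pi r^2\varrho,\label{ee1}\\
e^{-2\lambda}(2r\mu'+1)-1+\La r^2&=8\pi r^2p,\label{ee2}\\
e^{-2\lambda}\left(\mu''+\left(\mu'+\tfrac1r\right)(\mu'-\lambda')\right)+\La&=8\pi p_T,\label{ee3}
\end{align}
with energy density $\varrho$, radial pressure $p$ and tangential pressure $p_T$. They imply the Tolman-Oppenheimer-Volkov equation
\begin{equation}\label{tov}
(r^2p)'=-r^2\mu'(\varrho+p)+2rp_T .
\end{equation}
The Hawking mass $m$ is defined by $e^{-2\lambda}=1-2m/r-\La r^2/3$, and $m'=4\pi r^2\varrho$.

Vlasov matter is given by a function $f\ge0$ on the mass shell which is constant along geodesics. Let $v\in\R^3$ be the momentum in an orthonormal frame of the static observer, $w$ its radial component and $\varepsilon=\sqrt{1+|v|^2}$. Then
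\begin{equation}\label{moments}
\varrho=\int f\varepsilon\,\dd v,\qquad p=\int f\,\frac{w^2}{\varepsilon}\,\dd v,\qquad p_T=\frac12\int f\,\frac{|v|^2-w^2}{\varepsilon}\,\dd v,
\end{equation}
and consequently
\begin{equation}\label{ec}
p\ge0,\qquad p_T\ge0,\qquad p+2p_T\le\varrho .
\end{equation}
The quantities $E=e^\mu\varepsilon$ and $L=r^2(|v|^2-w^2)$ are constant along geodesics, so every function $\Phi(E,L)$ solves the Vlasov equation.

For $M\ge0$ the set where
\[
V_M(r)=1-\frac{2M}{r}-\frac{\La r^2}{3}
\]
is positive is non-empty exactly if $9\La M^2<1$. It is then an interval $(r_B(M),r_C(M))$, where $r_B(0)=0$, and $r_C=\infty$ if $\La\le0$. The identity
\begin{equation}\label{photon}
3V_M(r)-(1-\La r^2)=2-\frac{6M}{r}
\end{equation}
shows that this interval contains $3M$ if $M>0$, and $\La^{-1/2}$ if $\La>0$.

\begin{defi}\label{def:body}
Let $0\le M_0<M$, $R>0$ and $V_M(R)>0$. A \emph{body of type $(M_0,M,R)$} is a solution $\lambda\in C^1$, $\mu\in C^2$ of \eqref{ee1}--\eqref{ee3} on $(r_B(M_0),r_C(M))$ with the following properties.
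\begin{enumerate}
\item If $M_0=0$, the matter quantities are bounded near $r=0$ and $\lambda(r)\to0$ as $r\to0$. If $M_0>0$, the matter quantities vanish and $e^{-2\lambda}=V_{M_0}$ near $r_B(M_0)$.
\item $R$ is the smallest radius beyond which the matter quantities vanish, and $e^{2\mu}=e^{-2\lambda}=V_M$ for $r\ge R$.
\end{enumerate}
It is a \emph{Vlasov body} if the matter quantities are given by \eqref{moments} for a static, spherically symmetric solution $f$ of the Vlasov equation. A Vlasov body is \emph{smooth} if the metric and $f$ are $C^\infty$.
\end{defi}

\subsection{Relevant results}\label{ssec:known}
The ansatz of \cite{AFT} is
\begin{equation}\label{poly}
f=c_0\,[1-E/E_0]_+^k\,[L-L_0]_+^\ell,\qquad k\ge0,\quad\ell>-\tfrac12,
\end{equation}
with $k<3\ell+7/2$ and, for a regular center, with $L_0\ge0$ small. Theorem 3.7 of \cite{AFT} gives, for a fixed ansatz and a fixed value $\ln E_0-\mu(0)>0$, a Vlasov body with a regular center for all sufficiently small $\La>0$. Theorems 5.5 and 5.9 there treat a central black hole for small $|\La|$.

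Theorem 1 of \cite{AB} states that a solution with a regular center, $\La\ge0$, $\varrho,p\ge0$ and $p+2p_T\le\varrho$ satisfies
\begin{equation}\label{ABineq}
\frac mr\le\frac29-\frac{\La r^2}{3}+\frac29\sqrt{1+3\La r^2}\qquad\text{for }\La r^2\le1 .
\end{equation}
The smallness condition in \cite[Lemma 3.5]{AFT} includes $18\La C_v(r)<1$ at a radius $r>R$, for a function $C_v(r)\ge r^2/3$. Hence those solutions have $\La R^2<1/6$, and $M/R\le4/9$ gives $9\La M^2<8/27$. These results are quoted for comparison and are not used in our proofs.

We work with the ansatz
\begin{equation}\label{ansatz}
f=c_0\,\chi(1-E/E_0,\,L-L_0),\qquad c_0,E_0,L_0>0 .
\end{equation}
The \emph{profile} $\chi$ is positive on $(0,\infty)^2$ and zero elsewhere. We assume that it is either \emph{smooth}, $\chi\in C^\infty(\R^2)$, or \emph{polytropic} as in \eqref{poly}, with no upper bound on $k$. Put
\begin{equation}\label{gamma}
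\gamma=\ln E_0-\mu-\frac12\ln\Big(1+\frac{L_0}{r^2}\Big),\qquad \nu=\frac{L_0}{r^2+L_0}\in(0,1).
\end{equation}
The function $\gamma$ locates the matter, as in \cite{A07,AFT17}. The number $\nu$ is the squared speed of a particle with $w=0$ and $L=L_0$.

\begin{lemma}\label{lem:matter}
For the ansatz \eqref{ansatz} each of $\varrho,p,p_T$ is $c_0$ times a $C^1$ function of $(r,\gamma,L_0)$. This function is $C^\infty$ if the profile is smooth. Moreover, the following holds.
\begin{enumerate}
\item $f$ vanishes where $\gamma\le0$, and $\varrho,p>0$ where $\gamma>0$.
\item For $\gamma\ge0$ one has $p\le2\gamma\varrho$ and $0\le p+2p_T-\nu\varrho\le2\gamma\varrho$.
\item As a function of $(r,\mu)$, the pressure satisfies $\partial_\mu p=-(\varrho+p)$ and $r\partial_rp=2(p_T-p)$.
\item For a polytropic profile, $r^2p=c_0\,r^{-2}(r^2+L_0)^{\ell+2}\,\Pi(\gamma)$, where the function $\Pi$ depends only on $k$ and $\ell$.
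\end{enumerate}
\end{lemma}

Statements of this kind are standard, cf.~\cite{R94,A07}, and the first inequality in (ii) appears for massless particles in \cite[Proposition 4.1]{BMFW}. A proof is given in Appendix \ref{app}.

\subsection{Main equations}
We introduce a radial coordinate $\tau$ in which
\[
\dd s^2=-e^{2\mu(\tau)}\dd t^2+r(\tau)^2\,(\dd\tau^2+\dd\Omega^2).
\]
A dot denotes $\dd/\dd\tau$, and we abbreviate $z=\La r^2$. The Einstein equations are equivalent to the system
\begin{align}
\dot r&=rb,\qquad \dot\mu=h,\label{s1}\\
\dot b&=\tfrac12(1-z-b^2)-4\pi r^2\varrho,\label{s2}\\
\dot h&=-h^2-bh-z+4\pi r^2(\varrho+p+2p_T),\label{s3}
\end{align}
together with the constraint
\begin{equation}\label{con}
2bh+b^2-1+z=8\pi r^2p .
\end{equation}
Where $b\ne0$ these are \eqref{ee1}--\eqref{ee3} with $e^{-\lambda}=|b|$ and $h=br\mu'$. They remain valid where $b=0$, cf.~the equations in proper radial distance in \cite[(2.6)--(2.8)]{AB}. The system is invariant under $(\tau,b,h)\mapsto(-\tau,-b,-h)$, and data with $b<0$ describe an integration towards smaller radii. Adding the same constant to $\mu$ and $\ln E_0$ amounts to rescaling $t$, which we do freely.

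With the ansatz \eqref{ansatz}, equations \eqref{s1}--\eqref{s3} form an autonomous $C^1$ system for $(r,\mu,b,h)$ on $\{r>0\}$. Lemma \ref{lem:matter}(iii) gives $(r^2p)\dot{}=r^2(2bp_T-h(\varrho+p))$. It follows that the difference $Z$ of the two sides of \eqref{con} obeys $\dot Z=-(b+h)Z$. Hence the constraint need only be imposed initially.

The Hawking mass is $m=\frac r2(1-\frac z3-b^2)$, and \eqref{s1}--\eqref{con} yield
\begin{equation}\label{mono}
\dot m=4\pi r^3\varrho\,b,\qquad (e^{-\mu}b)\dot{}=-4\pi r^2e^{-\mu}(\varrho+p)\le0 .
\end{equation}
Thus if $b>0$ at some point, then $b>0$ at all earlier points. In particular, the form \eqref{metric} is no restriction for a body whose area radius increases outwards at its surface. In a vacuum region with $b\neq0$, \eqref{mono} shows that $m$ is constant and that $e^{2\mu}$ is a constant multiple of $b^2=V_m(r)$.

We call a solution of \eqref{s1}--\eqref{con} on an interval $[0,T]$ a \emph{shell} if $\gamma>0$ on $(0,T)$ and $\gamma(0)=\gamma(T)=0$.

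\begin{lemma}\label{lem:glue}
Continue a shell across both edges by $f=0$ and by the vacuum solution of \eqref{s1}--\eqref{con}. The result solves the Einstein-Vlasov system and has a $C^2$ metric. For a smooth profile the metric and $f$ are $C^\infty$.
\end{lemma}

\begin{proof}
The ansatz vanishes for all $v$ at the edges. A geodesic in the shell on which it is positive therefore never reaches an edge, so the truncated $f$ is constant along geodesics. The matter quantities are continuous, hence $r,\mu\in C^2$. A smooth ansatz vanishes for $\gamma\le0$, and thus to infinite order at $\gamma=0$. In this case the extensions of $f,\varrho,p,p_T$ by zero are smooth, and by \eqref{s1}--\eqref{s3} so is the metric.
\end{proof}

\section{Necessary conditions on mass and radius}\label{sec:nec}

In this section the matter model is arbitrary.

\subsection{The lower bound}
A body cannot extend beyond the radius at which the cosmological repulsion balances its attraction. The argument is of the same type as the edge lemma \cite[Lemma 5.3]{AR}.

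\begin{lemma}\label{lem:lower}
A body of type $(M_0,M,R)$ with $\varrho,p,p_T\ge0$ satisfies $\La R^3\le3M$ and $\La R^2<1$.
\end{lemma}

\begin{proof}
Suppose that $\La R^3>3M$. Then $V_M'(R)<0$, so $\mu'<0$ on an interval $[R-\delta,R]$. By \eqref{tov} the non-negative function $r^2p$ is non-decreasing there. It vanishes at $R$, hence on the whole interval. Now \eqref{tov} gives $\varrho=p_T=0$ on $[R-\delta,R]$, contrary to the definition of $R$. Thus $\La R^3\le 3M$, and therefore $0<V_M(R)\le1-\La R^2$.
\end{proof}

\subsection{A sharp Buchdahl inequality}
We use the function $W=h+2b$. Up to a factor, $W^2$ is the quantity used by Karageorgis and Stalker \cite{KS} for $\La=0$ and in \cite{AB} for $\La>0$. These papers bound it by a constant. We compare it instead with its value in the vacuum solution at the same radius.

\begin{theorem}\label{thm:buch}
Let $\La\ge0$ and consider a body of type $(M_0,M,R)$ with $\varrho\ge0$, $p\ge0$ and $p+2p_T\le\varrho$. At every radius with $\La r^2\le1$ and $m(r)>M_0$,
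\begin{equation}\label{buch}
3\sqrt{V_{M_0}(r)\,V_{m(r)}(r)}>1-\La r^2 .
\end{equation}
For $M_0=0$ this is equivalent to
\begin{equation}\label{buch0}
\frac{m(r)}{r}<\frac23\,\frac{2-\La r^2}{3-\La r^2}.
\end{equation}
\end{theorem}

\begin{proof}
We consider only radii with $z\le1$. Let $b=e^{-\lambda}$ and $a=\sqrt{V_{M_0}}$. Since $m\ge M_0$, we have $0<b\le a$. By \eqref{con},
\begin{equation}\label{W}
W=h+2b=\frac{1-z+3b^2+8\pi r^2p}{2b}.
\end{equation}
Equations \eqref{s2} and \eqref{s3} give
\[
\dot W=1-2z-(h^2+bh+b^2)-4\pi r^2(\varrho-p-2p_T).
\]
We insert $h=W-2b$ and $\dot W=brW'$ and use the energy condition. This yields
\[
rW'\le F(W,b):=3W-3b-\frac{W^2+2z-1}{b}.
\]
The same computation for the vacuum solution of mass $M_0$ shows that $W_0:=(1-z+3a^2)/(2a)$ satisfies $rW_0'=F(W_0,a)$. Furthermore,
\begin{equation}\label{W0}
2W_0\ge3a,\qquad W_0^2+2z-1-3a^2=(W_0-2a)^2+1-a^2\ge0 .
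\end{equation}
The first inequality holds because $z\le1$, and the second because $1-a^2=2M_0/r+z/3\ge0$.

At any radius where $W\ge W_0$ we now obtain from \eqref{W0}
\begin{equation}\label{comp}
\begin{aligned}
r(W-W_0)'&\le\big(F(W,b)-F(W,a)\big)+\big(F(W,a)-F(W_0,a)\big)\\
&=-\frac{a-b}{ab}\,(W^2+2z-1-3ab)-\frac{W-W_0}{a}\,(W+W_0-3a)\\
&\le-\frac{3(a-b)^2}{b}.
\end{aligned}
\end{equation}
If $M_0>0$, then $W=W_0$ near the horizon. If $M_0=0$, both functions tend to $2$ at the center. Hence $W-W_0$ tends to zero at the left end of any maximal interval on which it is positive. By \eqref{comp} it is non-increasing on such an interval, which is impossible. So $W\le W_0$ everywhere.

Let $m(r)>M_0$, i.e.~$b<a$. If $W(r)=W_0(r)$, then \eqref{comp} would give $W>W_0$ immediately to the left of $r$. Thus $W(r)<W_0(r)$. With \eqref{W} and $p\ge0$ this implies
\[
\frac{1-z}{b}+3b<\frac{1-z}{a}+3a .
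\]
Dividing by $a-b$ we find $1-z<3ab$, which is \eqref{buch}. For $M_0=0$, squaring gives $(3-z)(3-z-6m/r)>(1-z)^2$, which is \eqref{buch0}.
\end{proof}

\begin{rem}
Inequality \eqref{ABineq} follows from $W\le2$ in the same way as \eqref{buch0} follows from $W<W_0$. For $M_0=0$ one has $W_0=(2-z)/\sqrt{1-z/3}<2$ when $0<z<1$. So \eqref{buch0} is strictly stronger in this range, and \eqref{ABineq} is not sharp there. For small $z$ the right hand side of \eqref{buch0} is $\frac49-\frac{2}{27}z+O(z^2)$, whereas that of \eqref{ABineq} is $\frac49+O(z^2)$.

For $\La=0$ and $M_0>0$, \eqref{buch} reads $(1-2M_0/r)(1-2m/r)>1/9$. This sharpens the bound $2m/r\le8/9$ of \cite[Lemma 5.1]{AFT}. Equality in \eqref{buch} is the known relation for an infinitely thin traceless shell, cf.~\cite[Section 4]{AB} and \cite[Section 6.1]{AR}.
\end{rem}

\section{Matter shells for arbitrary $\La$}\label{sec:shell}

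\subsection{Existence of thin shells}
Let $\La\in\R$ and fix a profile, $c_0$ and $L_0$. For $r_1>0$ and $b_1\neq0$, the \emph{solution with data $(r_1,b_1)$} is the solution of \eqref{s1}--\eqref{con} with
\[
r(0)=r_1,\qquad b(0)=b_1,\qquad \gamma(0)=0,\qquad h(0)=\frac{1-z_1-b_1^2}{2b_1}.
\]
Here and below the index $1$ on $r,b,h,z,\nu,\xi,Q$ denotes the value at $\tau=0$. We show that, if the pressure grows quickly with $\gamma$, this solution is a thin shell across which $b$ drops from $b_1$ to approximately
\begin{equation}\label{bstar}
b_*=\frac{1-z_1}{(1+2\nu_1)\,b_1}.
\end{equation}

Formula \eqref{bstar} is Israel's junction condition \cite{I} for a layer of particles on circular orbits with squared speed $\nu_1$, cf.~\cite{FHK,GR} for $\La=0$. According to \cite[Section 1]{AR}, Riojas has derived the junction conditions from a limit of \eqref{tov}, and Andr\'easson and Sarbach have established them for Vlasov shells of vanishing relative thickness. We know these two derivations only from that account, and we claim no novelty for the limiting relation. What we need is existence, with an error estimate that is uniform in $\La r_1^2$, in $\nu_1$ and in the ansatz.

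\begin{lemma}\label{lem:shell}
For every $K\ge1$ there are constants $C,\theta_0>0$, depending only on $K$, with the following property. Assume that
\begin{equation}\label{H1}
|z_1|\le K,\qquad K^{-1}\le|b_1|\le K,\qquad b_1-b_*\ge K^{-1},
\end{equation}
and that for some $\theta\in(0,\theta_0]$ the ansatz satisfies
\begin{equation}\label{H2}
r^2p\ge C\qquad\text{for }\gamma=\theta\text{ and all }r\in[r_1/2,2r_1].
\end{equation}
Then the solution with data $(r_1,b_1)$ is a shell on an interval $[0,T]$. It satisfies $\dot\gamma(0)>0>\dot\gamma(T)$ and
\begin{equation}\label{est}
T+\max_{[0,T]}|\ln(r/r_1)|+|b(T)-b_*|\le C\theta .
\end{equation}
\end{lemma}

\begin{proof}
The constants $C_1,C_2,\dots$ depend only on $K$. We introduce
\[
\xi:=\dot\gamma=\nu b-h,\qquad Q:=h+(1+\nu)b .
\]
Then $Q+\xi=(1+2\nu)b$ and $Q-\xi=2h+b$, so the constraint \eqref{con} becomes
\begin{equation}\label{D}
\xi^2+8\pi(1+2\nu)r^2p=D:=Q^2-(1+2\nu)(1-z).
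\end{equation}
Initially
\begin{equation}\label{init}
Q_1+\xi_1=(1+2\nu_1)b_1,\qquad Q_1-\xi_1=(1+2\nu_1)b_*,\qquad D(0)=\xi_1^2 .
\end{equation}
In particular $\xi_1\ge1/(2K)$. From \eqref{s2}, \eqref{s3} and $\dot\nu=-2\nu(1-\nu)b$ we get
\begin{equation}\label{xiQ}
\begin{aligned}
\dot\xi&=P_1-4\pi r^2\big((1+\nu)\varrho+p+2p_T\big),\\
\dot Q&=P_2+4\pi r^2\big(p+2p_T-\nu\varrho\big),
\end{aligned}
\end{equation}
where $P_1$ and $P_2$ are fixed polynomials in $b,h,z,\nu$.

\emph{Step 1: A priori bounds.} Let $T$ be the supremum of all $\sigma\in(0,1]$ such that the solution exists on $[0,\sigma]$ and
\begin{equation}\label{boot}
\gamma>0,\qquad|\ln(r/r_1)|<\ln2,\qquad|Q-Q_1|<1\qquad\text{on }(0,\sigma].
\end{equation}
Since $\xi_1>0$, we have $T>0$. On $[0,T)$ the functions $z$, $Q$ and $D$ are bounded in terms of $K$. Both terms on the left of \eqref{D} are non-negative, so $\xi$ and $r^2p$ are bounded, and then so are $b$ and $h$:
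\[
|\xi|+r^2p+|b|+|h|\le C_1 .
\]
We require $C>C_1$. By \eqref{H2}, $\gamma$ cannot reach $\theta$, so $0\le\gamma<\theta$ on $[0,T)$. The solution thus stays in a compact subset of $\{r>0\}$ and extends beyond $T$.

Integrating \eqref{s2} bounds the integral of $r^2\varrho$. With \eqref{xiQ} and \eqref{ec} we obtain
\begin{equation}\label{L1}
\int_0^T\big(r^2\varrho+|\dot\xi|\big)\dd\tau\le C_2 .
\end{equation}
By Lemma \ref{lem:matter}(ii), the matter term in $\dot Q$ lies between $0$ and $8\pi\theta r^2\varrho$. The derivatives of $\ln r$, $z$ and $\nu$ are bounded. Hence on $[0,T]$
\begin{equation}\label{slow}
|\ln(r/r_1)|+|\nu-\nu_1|+|Q-Q_1|+|D-\xi_1^2|\le C_3(\tau+\theta).
\end{equation}

\emph{Step 2: The matter region ends.} Let $\sigma\le T$. We integrate \eqref{D}, integrate $\xi^2=\xi\dot\gamma$ by parts, and use $p\le2\theta\varrho$ and \eqref{L1}:
\begin{equation}\label{virial}
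\int_0^\sigma D\,\dd\tau=\gamma(\sigma)\xi(\sigma)-\int_0^\sigma\gamma\dot\xi\,\dd\tau+8\pi\int_0^\sigma(1+2\nu)r^2p\,\dd\tau\le C_4\theta .
\end{equation}
Choose $\tau_0\in(0,1)$ with $2C_3\tau_0\le1/(8K^2)$, and then $\theta_0\le\tau_0$ with $8K^2C_4\theta_0<\tau_0$. For $\tau\le\min\{T,\tau_0\}$, estimate \eqref{slow} gives $D\ge1/(8K^2)$. So \eqref{virial} implies $\min\{T,\tau_0\}\le8K^2C_4\theta<\tau_0$, that is,
\[
T\le8K^2C_4\theta<\tau_0<1 .
\]
At $\tau=T$ the right hand side of \eqref{slow} is at most $1/8$, so the last two inequalities in \eqref{boot} still hold there. The maximality of $T$ forces $\gamma(T)=0$.

\emph{Step 3: The state at the second edge.} We have $p(T)=0$ and $\xi(T)\le0$. Hence \eqref{D} gives $\xi(T)=-\sqrt{D(T)}<0$, and
\[
|\xi(T)+\xi_1|\le\frac{|D(T)-\xi_1^2|}{\xi_1}\le C_5\theta .
\]
By \eqref{slow}, $b(T)=(Q+\xi)/(1+2\nu)|_{\tau=T}$ differs by at most $C_6\theta$ from $(Q_1-\xi_1)/(1+2\nu_1)$. The latter equals $b_*$ by \eqref{init}. Taking $C$ large enough proves \eqref{est}.
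\end{proof}

\begin{cor}\label{cor:limit}
Fix a profile and consider a family of data satisfying \eqref{H1} with a common $K$, in one of the following limits:
\begin{enumerate}
\item $c_0\to\infty$, with $r_1$ and $L_0$ in compact subsets of $(0,\infty)$;
\item $L_0\to\infty$, with $c_0$ fixed and a polytropic profile;
\item $r_1\to0$, with $c_0$ and $L_0$ fixed and a polytropic profile.
\end{enumerate}
Then the solutions are eventually shells, and the left hand side of \eqref{est} tends to zero uniformly. The values $r(T)$ and $b(T)$ depend continuously on $(r_1,b_1,L_0)$.
\end{cor}

\begin{proof}
For each fixed $\theta>0$ the left hand side of \eqref{H2} tends to infinity uniformly. In case (i) this follows from Lemma \ref{lem:matter}(i) and continuity. In the other cases Lemma \ref{lem:matter}(iv) bounds it from below by $c_0L_0^{\ell+1}\Pi(\theta)$ and by $c_0L_0^{\ell+2}(2r_1)^{-2}\Pi(\theta)$, respectively. So Lemma \ref{lem:shell} applies with $\theta$ as small as we like. Both zeros of $\gamma$ are simple. The continuous dependence of solutions on data and parameters therefore carries over to $T$ and to the state at $T$.
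\end{proof}

\subsection{Shells with prescribed masses}
The error in \eqref{est} can be removed from the mass by adjusting $L_0$.

\begin{lemma}\label{lem:match}
Let $\La\in\R$, $R>0$, $M_1,M_2\ge0$, and fix a profile. Let $\beta_1>\beta_2$ be non-zero numbers with $\beta_i^2=V_{M_i}(R)$ and
\[
1<\frac{1-\La R^2}{\beta_1\beta_2}<3 .
\]
For every sufficiently large $c_0$ there is an $L_0>0$ such that the solution with data $(R,\beta_1)$ is a shell with $m(0)=M_1$ and $m(T)=M_2$. The sign of $b(T)$ is that of $\beta_2$, and $r\to R$ uniformly on the shell as $c_0\to\infty$.
\end{lemma}

\begin{proof}
We use $\nu_1\in(0,1)$ as the parameter, so $L_0=R^2\nu_1/(1-\nu_1)$. By assumption there is a $\bar\nu\in(0,1)$ for which \eqref{bstar} gives $b_*=\beta_2$. Let $J\subset(0,1)$ be a compact interval with $\bar\nu$ in its interior on which $b_*<\beta_1$. Then \eqref{H1} holds on $J$ with a common $K$, and $b_*$ has the sign of $\beta_2$. By Corollary \ref{cor:limit}(i), for large $c_0$ the mass $m(T)$ is a continuous function on $J$, and it converges uniformly to
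\[
\frac R2\Big(1-\frac{\La R^2}{3}-\frac{(1-\La R^2)^2}{(1+2\nu_1)^2\beta_1^2}\Big).
\]
This function is strictly increasing in $\nu_1$ and equals $M_2$ at $\bar\nu$. For large $c_0$ the intermediate value theorem gives a $\nu_1\in J$ with $m(T)=M_2$. The remaining assertions follow from \eqref{est}.
\end{proof}

\subsection{A shell at the largest possible radius}
If $\La R^3=3M$, then $h=0$ at the surface, and the inward data violate the last condition in \eqref{H1} for every $L_0$. In this case we use an isotropic layer of slow particles.

\begin{lemma}\label{lem:edge}
Let $\La,M>0$, $9\La M^2<1$ and $\La R^3=3M$. There are shells with a smooth distribution function $f=\Phi(E)$ such that $r(0)=R$, $m(0)=M$, $b<0$ on $[0,T]$, and $(r(T),m(T))$ is arbitrarily close to $(R,M)$.
\end{lemma}

\begin{proof}
Let $\phi\in C^\infty(\R)$ be zero on $(-\infty,0]$ and positive on $(0,\infty)$. For $\delta>0$ we set
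\[
f=\delta^{-3}\phi(-\delta^{-2}\ln E).
\]
Here $E_0=1$, $L_0=0$ and $\gamma=-\mu$. The quantities $\varrho$ and $p=p_T$ depend only on $\mu$. Lemma \ref{lem:matter}(iii) and Lemma \ref{lem:glue} hold with the same proofs. Since $V_M(R)=1-\La R^2=1-(9\La M^2)^{1/3}>0$, the data
\[
r=R,\qquad b=-\sqrt{1-\La R^2},\qquad\mu=h=0
\]
satisfy \eqref{con} and have mass $M$.

Put $\mu=-\delta^2u$ and $\tau=\delta s$. The substitution $v=\delta\bar v$ gives
\[
\varrho=\int\phi\Big(u-\frac{\ln(1+\delta^2|\bar v|^2)}{2\delta^2}\Big)\sqrt{1+\delta^2|\bar v|^2}\,\dd\bar v,
\]
and a similar formula with a factor $\delta^2$ for $p$. Both extend smoothly to $\delta=0$, where $p=0$ and
\[
\varrho=g(u):=4\sqrt2\,\pi\int_0^{\max\{u,0\}}\phi(x)\sqrt{u-x}\,\dd x .
\]
The system \eqref{s1}--\eqref{s3} becomes
\begin{gather*}
r_s=\delta rb,\qquad b_s=\delta\big(\tfrac12(1-z-b^2)-4\pi r^2\varrho\big),\\
u_{ss}=\delta^2u_s^2-\delta bu_s+r^2\big(\La-4\pi(\varrho+3p)\big),
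\end{gather*}
with $u(0)=u_s(0)=0$. It depends smoothly on $\delta\ge0$.

For $\delta=0$, $r$ and $b$ are constant and $u_{ss}=R^2(\La-4\pi g(u))$. On $[0,\infty)$ the function $g$ increases strictly from $0$ to $\infty$, so $4\pi g(u_*)=\La$ for exactly one $u_*>0$. This equation describes motion in a potential well with the single critical point $u_*$. Its solution $u_0$ is periodic with some minimal period $S$, vanishes at the multiples of $S$, and is positive otherwise. Choose $\sigma\in(0,S)$ with $u_0<u_*/2$ on $[S-\sigma,S+\sigma]$.

For small $\delta>0$ the solution exists on $[0,S+\sigma]$ and has $b<0$. It also satisfies $u<u_*/2$ on $[S-\sigma,S+\sigma]$ and $u(S)<u(S\pm\sigma)$. So $u$ has a critical point $s_1\in(S-\sigma,S+\sigma)$. We may further assume that $4\pi(\varrho+3p)<\La$ for $0\le u\le u_*/2$. Consider
\[
\mathcal E=\frac{e^{2\mu}h^2}{2r^2}+\int_\mu^0e^{2x}\big(4\pi(\varrho+3p)|_{\mu=x}-\La\big)\dd x .
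\]
By \eqref{s1} and \eqref{s3}, $\dot{\mathcal E}=-2bh^2e^{2\mu}/r^2\ge0$. As $\mathcal E$ vanishes initially, $\mathcal E\ge0$. At $s_1$ we have $h=0$, so $0<u(s_1)<u_*/2$ would give $\mathcal E<0$. Hence $u(s_1)\le0$.

Since $u_{ss}(0)=\La R^2>0$, the function $u$ is positive up to a first zero $s_0\in(0,s_1]$. The solution is therefore a shell with $T=\delta s_0$. Across it $r$ and $b$, and hence $m$, change by $O(\delta)$.
\end{proof}

\section{Static solutions without a smallness condition on $\La$}\label{sec:main}

For $0\le M_0<M$ with $9\La M^2<1$ we set
\[
G(M_0,M,r)=\frac{\sqrt{V_{M_0}(r)V_M(r)}}{1-\La r^2}.
\]
This function of $r$ is continuous on $[r_B(M),3M]$. By \eqref{photon} and $V_{M_0}>V_M$,
\begin{equation}\label{G}
G(M_0,M,r_B(M))=0,\qquad G(M_0,M,3M)>\tfrac13 .
\end{equation}

\subsection{Solutions with prescribed masses and radius}

\begin{theorem}\label{thm:main}
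Let $\La\ge0$, $0\le M_0<M$, $R>0$ and $V_M(R)>0$. The following statements are equivalent.
\begin{enumerate}
\item There is a smooth Vlasov body of type $(M_0,M,R)$.
\item There is a body of type $(M_0,M,R)$ whose matter quantities satisfy \eqref{ec}.
\item $\La R^3\le3M$ and $3\sqrt{V_{M_0}(R)V_M(R)}>1-\La R^2$.
\end{enumerate}
The body in (i) can be chosen to consist of at most two shells. If (iii) holds with $\La R^3<3M$, there is also a Vlasov body of this type whose shells have any prescribed profile, smooth or polytropic. For $\La<0$, (iii) still implies these existence statements, and one shell suffices.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Lemma \ref{lem:lower} and Theorem \ref{thm:buch}. Assume (iii), with $\La\in\R$. Then $0<V_M(R)\le1-\La R^2$ and $G(M_0,M,R)>1/3$.

We use the following consequence of Lemma \ref{lem:match}.
\begin{quote}
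$(*)$ If $0\le M'<M''$, $V_{M''}(R')>0$ and $1/3<G(M',M'',R')<1$, then for any profile there are arbitrarily thin shells with outer radius $R'$, outer mass $M''$ and inner mass $M'$, on which $r$ is strictly monotone.
\end{quote}
Indeed, take $\beta_1=-\sqrt{V_{M''}(R')}$ and $\beta_2=-\sqrt{V_{M'}(R')}$ in the lemma. By \eqref{mono}, $b$ stays negative.

\emph{Case 1: $G(M_0,M,R)<1$.} We apply $(*)$ to $(M_0,M,R)$ and continue the shell by Lemma \ref{lem:glue}. Outside it the metric is the vacuum metric of mass $M$, up to $r_C(M)$. Inside it is the vacuum metric of mass $M_0$, down to $r_B(M_0)$. For $M_0=0$ the latter is the deSitter, Minkowski or Anti-deSitter metric, so the center is smooth. After rescaling $t$ we have a Vlasov body of type $(M_0,M,R)$. For $\La\le0$ only this case occurs, since then $V_M(R)<V_{M_0}(R)\le1-\La R^2$.

\emph{Case 2: $G(M_0,M,R)\ge1$.} We first construct a shell with outer radius $R$, outer mass $M$, some inner mass $M'\in(M_0,M)$, and inner radius larger than $3M'$.

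Suppose that $\La R^3<3M$. As $M'$ increases from $M_0$ to $M$, $G(M',M,R)$ decreases continuously to $V_M(R)/(1-\La R^2)<1$. So we can choose $M'\in(M_0,M)$ with $1/3<G(M',M,R)<1$. Then $3V_{M'}(R)>1-\La R^2$, which means $R>3M'$ by \eqref{photon}. A sufficiently thin shell from $(*)$ has the required properties.

Suppose that $\La R^3=3M$. Then $R=3M/(\La R^2)>3M$, and Lemma \ref{lem:edge} provides the shell. Its inner mass is smaller than $M$ by \eqref{mono}.

In both situations \eqref{G} yields a radius $R'\in(r_B(M'),3M')$ with $1/3<G(M_0,M',R')<1$. By $(*)$ there is a second shell with outer radius $R'$, outer mass $M'$ and inner mass $M_0$. It lies strictly inside the first one. After a shift of $\mu$ in the second shell, the two are connected by the vacuum solution of mass $M'$. We conclude as in Case 1.

If the profile is smooth, the resulting body is smooth by Lemma \ref{lem:glue}.
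\end{proof}

\begin{cor}\label{cor:main}
Let $\La\ge0$ and $M,R>0$. A smooth Vlasov body with a regular center, mass $M$ and radius $R$ exists if and only if
\[
\La R^2<1\qquad\text{and}\qquad\frac{\La R^2}{3}\le\frac MR<\frac23\,\frac{2-\La R^2}{3-\La R^2}.
\]
For every $\La\in\R$ and $0\le M_0<M$, a smooth Vlasov body of type $(M_0,M,R)$ exists for some $R$ if and only if $9\La M^2<1$.
\end{cor}

\begin{proof}
The first statement is the case $M_0=0$ of the theorem, since the displayed conditions imply $V_M(R)>0$. In the second statement, $9\La M^2<1$ is necessary for $V_M(R)>0$. Conversely, \eqref{G} gives a radius to which Case 1 applies.
\end{proof}

In particular, Theorem \ref{thm:buch} is sharp for every value of $\La R^2\in[0,1)$, already within the class of smooth Vlasov bodies.

\subsection{Solutions with a fixed polytropic ansatz}
In Theorem \ref{thm:main} the amplitude $c_0$ is large. The next theorem removes the smallness of $\La$ while $c_0$, $k$ and $\ell$ are all prescribed.

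\begin{theorem}\label{thm:poly}
Let $\La\in\R$, $c_0>0$, $k\ge0$ and $\ell>-1/2$, and consider the ansatz \eqref{poly}.
\begin{enumerate}
\item For every $L_0>0$ and every sufficiently large $y_0$ there is a Vlasov body with a regular center and $\ln E_0-\mu(0)=y_0$. It is given by \eqref{poly} for all $r\le R$.
\item Let $0\le M_0<M$ and $9\La M^2<1$. For every sufficiently large $L_0$ there are $E_0$, $R$ and a Vlasov body of type $(M_0,M,R)$ which consists of one shell of the form \eqref{poly}. As $L_0\to\infty$ these bodies saturate \eqref{intro}, i.e.~$G(M_0,M,R)\to1/3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Along the vacuum solution of mass zero,
\[
\gamma=y_0-\tfrac12\ln\big(V_0(r)(1+L_0/r^2)\big).
\]
This tends to $-\infty$ as $r\to0$. For large $y_0$ it has a first zero $r_1$, and $r_1\to0$ as $y_0\to\infty$. On $[0,r_1]$ the ansatz gives $f=0$. We continue with the data $(r_1,\sqrt{V_0(r_1)})$. As $y_0\to\infty$ we have $z_1\to0$, $\nu_1\to1$, $b_1\to1$ and $b_*\to1/3$, so \eqref{H1} eventually holds with $K=2$. By Corollary \ref{cor:limit}(iii) the solution is a shell with $b(T)>0$. By \eqref{mono}, $b>0$ on all of $[0,T]$. Lemma \ref{lem:glue} gives a body with $R=r(T)$ and $M=m(T)$.

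(ii) By \eqref{G} there are radii $r_B(M)<R_-<R_+<3M$ with $G(M_0,M,R_-)<1/3<G(M_0,M,R_+)$. For $R\in[R_-,R_+]$ we take the data $(R,-\sqrt{V_M(R)})$. As $L_0\to\infty$ we have $\nu_1\to1$, and by \eqref{photon}
\[
b_1-b_*\to\frac{6M/R-2}{3\sqrt{V_M(R)}}>0
\]
uniformly in $R$. So Corollary \ref{cor:limit}(ii) applies, and uniformly in $R$
\[
\frac{2(M_0-m(T))}{r(T)}=b(T)^2-V_{M_0}(r(T))\to V_{M_0}(R)\Big(\frac{1}{9\,G(M_0,M,R)^2}-1\Big).
\]
The limit has opposite signs at $R_-$ and $R_+$. For large $L_0$ there is thus an $R$ with $m(T)=M_0$, and $G\to1/3$ along these radii. The shell has $b<0$, and it is completed to a body as in Case 1 above.
\end{proof}

\begin{rem}
For $\La=0$, part (i) is the regime of \cite{A07}. There $R\to0$, so $\La R^2$ is small although $\La$ is arbitrary. In part (ii), $9\La M^2$ can be as close to $1$ as desired. All bodies constructed here are made of shells. We do not determine the largest $\La$ for which a given isotropic solution of \cite{AFT} persists, and we make no claim about stability.
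\end{rem}

\section{Solutions on $\R\times S^3$ and solutions with a Nariai exterior}\label{sec:top}

Lemma \ref{lem:shell} does not require $\La r_1^2<1$. By \eqref{bstar}, $b$ drops to approximately zero across a shell at $\La r^2=1$, and it changes sign across a shell at $\La r^2>1$. This leads to solutions which are not covered by a single chart \eqref{metric}.

\begin{theorem}\label{thm:top}
Let $\La>0$. For $i=1,2$ let $\mathcal B_i$ be a smooth Vlasov body or a static vacuum region of the (Schwarzschild-)deSitter solution, of total mass $M_i\ge0$ with $9\La M_i^2<1$.
\begin{enumerate}
\item There is a smooth static solution of the Einstein-Vlasov system in which the parts $\{\La r^2\le1\}$ of $\mathcal B_1$ and $\mathcal B_2$ are joined by a region with one shell and no horizon. If both $\mathcal B_i$ have a regular center, the spacetime is $\R\times S^3$ and $\partial_t$ is timelike everywhere.
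\item There is a smooth static solution in which $\mathcal B_1$ is surrounded by one shell, outside of which the metric is the Nariai metric and $9\La m^2=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We fix a smooth profile. By Lemma \ref{lem:lower} the matter of $\mathcal B_i$ ends at a radius smaller than $\La^{-1/2}$.

(i) Let $r_*=\min_ir_C(M_i)$. The function $(\La r^2-1)/\sqrt{V_{M_1}(r)V_{M_2}(r)}$ is continuous on $[\La^{-1/2},r_*)$, vanishes at the left end, and tends to infinity at the right end. Let $R$ be a radius at which it equals $2$. We apply Lemma \ref{lem:match} with $\beta_1=\sqrt{V_{M_1}(R)}$ and $\beta_2=-\sqrt{V_{M_2}(R)}$. For large $c_0$ we obtain a shell in $\{\La r^2>1\}$ with
\[
m(0)=M_1,\quad b(0)>0,\qquad m(T)=M_2,\quad b(T)<0 .
\]
On both sides of the shell the vacuum continuation runs towards smaller radii, with mass $M_1$ and $M_2$ respectively. After rescaling the time coordinates of $\mathcal B_1$ and $\mathcal B_2$, it agrees with their exteriors, and we continue by these solutions. If both centers are regular, the spatial manifold consists of two balls joined by a cylinder, and $e^\mu$ is positive on it.

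(ii) Fix $L_0>0$. Let $I$ be a compact interval with $\La^{-1/2}$ in its interior. We take it so small that it lies outside the matter of $\mathcal B_1$ and that $V_{M_1}(r)>|1-\La r^2|$ on $I$. For $r_1\in I$ the data $(r_1,\sqrt{V_{M_1}(r_1)})$ satisfy \eqref{H1} with a common $K$, and $b_*$ has opposite signs at the endpoints of $I$. By Corollary \ref{cor:limit}(i), for large $c_0$ there is an $r_1\in I$ with $b(T)=0$. Then \eqref{con} gives $z(T)=1$.

The vacuum continuation has $b\equiv0$ and $r\equiv\La^{-1/2}$, so $m=1/(3\sqrt\La)$. Equation \eqref{s3} becomes $(e^\mu)\ddot{}=-e^\mu$. After rescaling $t$ and shifting $\tau$, the metric is therefore
\[
\dd s^2=-\cos^2\tau\,\dd t^2+\La^{-1}(\dd\tau^2+\dd\Omega^2),
\]
which is the static form of the Nariai metric.
\end{proof}

\begin{rem}
No relation between $M_1$ and $M_2$ is needed in (i), and either side may contain a black hole. Some matter between the two sides is necessary, because by \eqref{mono} $b$ cannot change sign in a static vacuum region; see also \cite{UEL}. For perfect fluids, solutions with a Nariai exterior and inhomogeneous analogues of the Einstein static universe were found by B\"ohmer and Fodor \cite{BF}.
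\end{rem}

\appendix

\section{Proof of Lemma \ref{lem:matter}}\label{app}

Let $\varepsilon_0=\sqrt{1+L_0/r^2}$ and $q=(L-L_0)/r^2$. Then
\[
\varepsilon^2=\varepsilon_0^2+w^2+q,\qquad \frac{E}{E_0}=\frac{\varepsilon}{\varepsilon_0e^{\gamma}},\qquad \nu=1-\varepsilon_0^{-2}.
\]
So $f>0$ exactly if $q>0$ and $\varepsilon<\varepsilon_0e^\gamma$. This proves (i). On this set
\[
\frac{w^2}{\varepsilon^2}\le1-\frac{\varepsilon_0^2}{\varepsilon^2}\le1-e^{-2\gamma}\le2\gamma,\qquad
0\le\frac{|v|^2}{\varepsilon^2}-\nu=\frac1{\varepsilon_0^2}-\frac1{\varepsilon^2}\le2\gamma .
\]
Multiplying by $f\varepsilon$ and integrating gives (ii).

For a smooth profile the integrands in \eqref{moments} are smooth in $(r,\gamma,L_0,v)$, and their support in $v$ is locally uniformly bounded. Hence the matter quantities are smooth.

For a polytropic profile and $\gamma>0$ let $\kappa=e^{2\gamma}-1$. We use $\dd v=\pi\,\dd w\,\dd q$ and substitute $w=\varepsilon_0\sqrt\kappa\,x$ and $q=\varepsilon_0^2\kappa\,y$. With $\sigma=x^2+y$, the domain of integration becomes $\{y>0,\ \sigma<1\}$, and
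\[
\varepsilon=\varepsilon_0\sqrt{1+\kappa\sigma},\qquad
1-\frac E{E_0}=\frac{\kappa\,(1-\sigma)}{\sqrt{1+\kappa}\,\big(\sqrt{1+\kappa}+\sqrt{1+\kappa\sigma}\big)}.
\]
The weight $(1-\sigma)^ky^\ell$ is integrable on this domain. Each matter quantity is therefore $c_0[\kappa]_+^{k+\ell+3/2}$ times a function which is smooth in $(r,\gamma,L_0)$ for all real $\gamma$. As $k+\ell+3/2>1$, it is $C^1$. In $p$ the variables $r$ and $L_0$ appear only through the factor $r^{2\ell}\varepsilon_0^{2\ell+4}$, which proves (iv).

For (iii), let $f=\Phi(E,L)\ge0$ be any ansatz with continuous matter quantities. In the variables $(E,L)$ we have $|w|=[E^2e^{-2\mu}-1-L/r^2]_+^{1/2}$ and
\[
r^2e^\mu\,(p,\ \varrho,\ 2p_T)=2\pi\iint_{|w|>0}\Phi(E,L)\,\Big(|w|,\ \frac{\varepsilon^2}{|w|},\ \frac{L}{r^2|w|}\Big)\,\dd E\,\dd L .
\]
For fixed $(E,L)$ the function $|w|$ is monotone and locally absolutely continuous in $\mu$ and in $r$. Where it is positive, $\partial_\mu|w|=-\varepsilon^2/|w|$ and $r\partial_r|w|=L/(r^2|w|)$. Tonelli's theorem and the continuity of $\varrho$ and $p_T$ give
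\[
\partial_\mu(r^2e^\mu p)=-r^2e^\mu\varrho,\qquad r\partial_r(r^2e^\mu p)=2r^2e^\mu p_T,
\]
which is (iii). \qed

\begin{thebibliography}{99}

\bibitem{A07} H.~Andr\'easson, \emph{On static shells and the Buchdahl inequality for the spherically symmetric Einstein-Vlasov system}, Comm. Math. Phys. \textbf{274} (2007), 409--425.

\bibitem{A08} H.~Andr\'easson, \emph{Sharp bounds on $2m/r$ of general spherically symmetric static objects}, J. Differential Equations \textbf{245} (2008), 2243--2266.

\bibitem{A11} H.~Andr\'easson, \emph{The Einstein-Vlasov system/kinetic theory}, Living Rev. Relativ. \textbf{14} (2011), 4.

\bibitem{A21} H.~Andr\'easson, \emph{Existence of steady states of the massless Einstein-Vlasov system surrounding a Schwarzschild black hole}, Ann. Henri Poincar\'e \textbf{22} (2021), 4271--4297.

\bibitem{AB} H.~Andr\'easson and C.~G.~B\"ohmer, \emph{Bounds on $M/R$ for static objects with a positive cosmological constant}, Class. Quantum Grav. \textbf{26} (2009), 195007; arXiv:0904.2497.

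\bibitem{AFT} H.~Andr\'easson, D.~Fajman and M.~Thaller, \emph{Static solutions to the Einstein-Vlasov system with a nonvanishing cosmological constant}, SIAM J. Math. Anal. \textbf{47} (2015), 2657--2688. Statement numbers refer to the September 2014 version of arXiv:1409.5333.

\bibitem{AFT17} H.~Andr\'easson, D.~Fajman and M.~Thaller, \emph{Models for self-gravitating photon shells and geons}, Ann. Henri Poincar\'e \textbf{18} (2017), 681--705.

\bibitem{AR} H.~Andr\'easson and M.~Riojas, \emph{A sharp lower compactness bound and rigidity for static spherical shells}, arXiv:2612.51001.

\bibitem{BMFW} I.~Ben-Dayan, N.~Mfouapon Youssouf, D.~Fajman and G.~Weinstein, \emph{Self-gravitating photon shells with a non-vanishing cosmological constant}, arXiv:2612.13982.

\bibitem{BF} C.~G.~B\"ohmer and G.~Fodor, \emph{Perfect fluid spheres with cosmological constant}, Phys. Rev. D \textbf{77} (2008), 064008.

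\bibitem{FHK} J.~Frauendiener, C.~Hoenselaers and W.~Konrad, \emph{A shell around a black hole}, Class. Quantum Grav. \textbf{7} (1990), 585--592.

\bibitem{GR} R.~J.~Gleiser and M.~A.~Ramirez, \emph{Static spherically symmetric Einstein-Vlasov shells made up of particles with a discrete set of values of their angular momentum}, arXiv:0908.2401.

\bibitem{H21} A.~Hinteramskogler, \emph{Static solutions to the mass-less Einstein-Vlasov system with a non-vanishing cosmological constant}, Master's thesis, University of Vienna, 2021.

\bibitem{I} W.~Israel, \emph{Singular hypersurfaces and thin shells in general relativity}, Nuovo Cimento B \textbf{44} (1966), 1--14.

\bibitem{J} F.~E.~Jabiri, \emph{Static spherically symmetric Einstein-Vlasov bifurcations of the Schwarzschild spacetime}, Ann. Henri Poincar\'e \textbf{22} (2021), 2355--2406.

\bibitem{KS} P.~Karageorgis and J.~G.~Stalker, \emph{Sharp bounds on $2m/r$ for static spherical objects}, Class. Quantum Grav. \textbf{25} (2008), 195021.

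\bibitem{RaR} T.~Ramming and G.~Rein, \emph{Spherically symmetric equilibria for self-gravitating kinetic or fluid models in the nonrelativistic and relativistic case -- a simple proof for finite extension}, SIAM J. Math. Anal. \textbf{45} (2013), 900--914.

\bibitem{R94} G.~Rein, \emph{Static solutions of the spherically symmetric Vlasov-Einstein system}, Math. Proc. Cambridge Philos. Soc. \textbf{115} (1994), 559--570.

\bibitem{R99} G.~Rein, \emph{Static shells for the Vlasov-Poisson and Vlasov-Einstein systems}, Indiana Univ. Math. J. \textbf{48} (1999), 335--346.

\bibitem{RR93} G.~Rein and A.~D.~Rendall, \emph{Smooth static solutions of the spherically symmetric Vlasov-Einstein system}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{59} (1993), 383--397.

\bibitem{T19} M.~Thaller, \emph{Existence of static solutions of the Einstein-Vlasov-Maxwell system and the thin shell limit}, SIAM J. Math. Anal. \textbf{51} (2019), 2231--2260.

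\bibitem{UEL} J.-P.~Uzan, G.~F.~R.~Ellis and J.~Larena, \emph{A two-mass expanding exact space-time solution}, arXiv:1005.1809.

\end{thebibliography}

\end{document}
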